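\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title{A short proof of the stability theorem\\ for maximal $K_{r+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Popielarz, Sahasrabudhe and Snyder proved that a maximal $K_{r+1}$-free graph on $n$ vertices, with at most $m$ fewer edges than the Tur\'an graph, can be made complete $r$-partite by deleting at most $C_rmn^{-1/r}$ vertices. We give a short, self-contained proof, using a greedily chosen clique and the set-pair inequality of Bollob\'as. We also show that, for large $n$, the best constant $C_r$ has order $1/r$.
\end{abstract}

\section{Introduction}

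Let $r\ge2$. A graph is \emph{$(r+1)$-saturated}, or \emph{maximal $K_{r+1}$-free}, if it has no $K_{r+1}$ and any two non-adjacent vertices have a $K_{r-1}$ in their common neighbourhood. The \emph{Tur\'an graph} $T_r(n)$ is the complete $r$-partite graph on $n$ vertices whose classes are as equal as possible, and $t_r(n)$ is its number of edges. Throughout, complete $r$-partite subgraphs are induced.

By Tur\'an's theorem \cite{turan}, a $K_{r+1}$-free graph on $n$ vertices has at most $t_r(n)$ edges. The stability theorem of Erd\H{o}s and Simonovits (see \cite{sim}) adds that such a graph with $t_r(n)-o(n^2)$ edges differs from $T_r(n)$ in only $o(n^2)$ pairs. Closer to the maximum the structure becomes rigid: Brouwer \cite{brouwer} showed that, for $n\ge 2r+1$, having $t_r(n)-\lfloor n/r\rfloor+2$ edges forces the graph to be $r$-partite, and hence complete $r$-partite if it is saturated.

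Tyomkyn and Uzzell \cite{tu} studied saturated graphs below Brouwer's bound, and asked when they must still have an almost spanning complete $r$-partite subgraph. Popielarz, Sahasrabudhe and Snyder \cite{pss} found the answer.

\begin{theorem}[\cite{pss}]\label{thm:soft}
Fix $r\ge2$. If $G$ is $(r+1)$-saturated, with $n$ vertices and $t_r(n)-o(n^{\frac{r+1}{r}})$ edges, then some $n-o(n)$ vertices of $G$ induce a complete $r$-partite graph.
\end{theorem}

Their main result is a quantitative version of this. Following \cite{pss}, write $g_r(G)$ for the least number of vertices whose deletion makes $G$ complete $r$-partite. Write $g_r(n,m)$ for the largest value of $g_r(G)$ over $(r+1)$-saturated graphs with $n$ vertices and at least $t_r(n)-m$ edges. Theorem~1.2 of \cite{pss} says that $g_r(n,m)\le C_rmn^{-1/r}$ whenever $n\ge900r^6$, where $C_r$ depends only on $r$. Our purpose is to give a simple proof of this result, in the following explicit form. Theorem~\ref{thm:soft} is the case $m=o(n^{\frac{r+1}{r}})$.

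\begin{theorem}\label{thm:main}
Let $r\ge2$, $n\ge r^2$ and $m\ge0$. If $G$ is an $(r+1)$-saturated graph with $n$ vertices and at least $t_r(n)-m$ edges, then
\[
g_r(G)\le 8r^2\,mn^{-1/r}.
\]
\end{theorem}

The proof in \cite{pss} has two steps. The first removes a set $T$ of $O_r(m/n)$ vertices to leave an $r$-partite graph, using Brouwer's theorem and the Andr\'asfai--Erd\H{o}s--S\'os theorem \cite{aes}. The second covers the missing edges between the classes by few vertices. It rests on a lemma in two parts, proved by simultaneous induction on $r$ with the help of clique matchings, H\"older's inequality and an averaging argument. The hypergraph extension by Hou, Li, Yang, Zeng and Zhang \cite{hou} quotes this lemma, and we know of no other proof for general $r$. Analogues for some $3$-chromatic forbidden graphs appear in \cite{gerbner,wang}.

We keep the two-step plan of \cite{pss} and replace both steps. For the first, we read off the partition from a single greedily chosen clique. This greedy rule is due to Faudree \cite{faudree} and was analysed by Bollob\'as and Nikiforov \cite{bn}. The accompanying count is a form of the degree majorization of Erd\H{o}s \cite{erdos}, which F\"uredi \cite{furedi} turned into a stability argument. For the second step, we observe that the cliques supplied by saturation, paired with non-neighbourhoods, satisfy the hypothesis of Bollob\'as's set-pair inequality \cite{bol}. Obtaining set pairs from a minimal cover is a standard device (see Tuza \cite{tuza}), and the inequality has long been applied to \emph{sparse} saturated graphs (see \cite{bol,calbet}). Its use in the present problem appears to be new.

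It is also shown in \cite{pss} that the order $mn^{-1/r}$ is correct. With a better choice of one parameter, our argument gives the correct dependence on $r$ as well.

\begin{theorem}\label{thm:sharp}
Let $r\ge2$ and $0<\varepsilon\le 1/25$, and let $n$ be large in terms of $r$ and $\varepsilon$. Then $g_r(n,m)\le\frac{150}{r}\,mn^{-1/r}$ for every $m\ge0$, while
\[
g_r(n,m)\ge\frac{\varepsilon}{5r}\,mn^{-1/r}
\qquad\text{for}\quad \Big(\frac{r-1}{r}+\varepsilon\Big)n\le m\le n^{\frac{r+1}{r}}.
\]
\end{theorem}

The lower bound is essentially that of \cite{pss}. Taking $m=\delta n^{\frac{r+1}{r}}$, for any fixed $\delta\in(0,1]$, shows that Theorem~\ref{thm:soft} is best possible.

\subsection{Organization and Notation}

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:constr} we describe a construction and deduce Theorem~\ref{thm:sharp}. Section~\ref{sec:final} has some closing remarks.

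A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices, and $d_G(v)$ is the degree of $v$ in $G$. No vertex is adjacent to itself. The classes of an $r$-partite graph are allowed to be empty. Suppose that $V(G)$ is partitioned into a set $T$ and independent sets $V_1,\dots,V_r$. For $u\in V_i$ we put
\[
B(u)=\{v\in V(G)\setminus V_i:\ uv\notin E(G)\}.
\]
Note that $B(u)$ may contain vertices of $T$.

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Preliminary lemmas}

We begin by finding the partition. Saturation plays no part here.

\begin{lemma}\label{lem:partition}
Let $G$ be a $K_{r+1}$-free graph with $n$ vertices and at least $t_r(n)-m$ edges, where $m\ge0$ and $8m+r\le(n/r)^2$. Then $V(G)$ can be partitioned into a set $T$ and independent sets $V_1,\dots,V_r$ so that
\[
|T|\le\frac{4rm}{n}\qquad\text{and}\qquad\sum_{u\notin T}|B(u)|\le 8m.
\]
\end{lemma}

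\begin{proof}
Choose vertices $x_1,x_2,\dots$ for as long as possible, taking $x_i$ to have the largest degree in $G$ among the common neighbours of $x_1,\dots,x_{i-1}$. They form a clique, so the process stops at some $x_q$ with $q\le r$. Split the vertices not adjacent to $x_i$ into two sets: $W_i$ consists of those adjacent to all of $x_1,\dots,x_{i-1}$, and $Z_i$ of the rest. For $q<i\le r$ put $W_i=Z_i=\emptyset$. Then $W_1,\dots,W_r$ partition $V(G)$.

Let $H$ be the complete $r$-partite graph with classes $W_1,\dots,W_r$, and let $f(v)=d_H(v)-d_G(v)$. If $v\in W_i$, then $d_G(v)\le d_G(x_i)=n-|W_i|-|Z_i|$, so $f(v)\ge|Z_i|\ge0$. As $e(H)\le t_r(n)$, we get
\begin{equation}\label{eq:defect}
\sum_{i=1}^r|W_i||Z_i|\le\sum_{v}f(v)=2e(H)-2e(G)\le2m.
\end{equation}
In particular $e(H)\ge e(G)\ge t_r(n)-m$. Since $2t_r(n)\ge(1-\frac1r)n^2-\frac r4$, it follows that
\[
\sum_{i=1}^r\Big(|W_i|-\frac nr\Big)^2=\Big(1-\frac1r\Big)n^2-2e(H)\le2m+\frac r4\le\Big(\frac n{2r}\Big)^2.
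\]
Hence $\frac n{2r}\le|W_i|\le\frac{3n}{2r}$ for every $i$, and so $q=r$.

Put $T=Z_1\cup\dots\cup Z_r$ and $V_i=W_i\setminus T$. By \eqref{eq:defect}, $|T|\le4rm/n$. Every vertex of $V_i$ is joined to the whole of the $(r-1)$-clique $\{x_j:j\ne i\}$, so $V_i$ is independent. Finally, for $u\in V_i$ we have $|B(u)|=n-|V_i|-d_G(u)=f(u)+|W_i\cap T|$. Therefore
\[
\sum_{u\notin T}|B(u)|\le2m+\frac{3n}{2r}|T|\le8m.\qedhere
\]
\end{proof}

Next we recall the inequality of Bollob\'as \cite{bol}, with its well-known permutation proof \cite{katona}.

\begin{lemma}\label{lem:pairs}
Let $(P_i,B_i)$, $i\in I$, be finitely many pairs of sets with $|P_i|\le a$ and $|B_i|\le b$, such that $P_i\cap B_j=\emptyset$ if and only if $i=j$. Then $|I|\le\binom{a+b}{a}$.
\end{lemma}

\begin{proof}
Order the ground set uniformly at random. The event that all of $P_i$ precedes all of $B_i$ has probability at least $1/\binom{a+b}{a}$. These events are disjoint: if they held for distinct $i$ and $j$, an element of $P_i\cap B_j$ would both precede and follow an element of $P_j\cap B_i$.
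\end{proof}

The last lemma is where saturation enters. It says that the small sets $B(u)$ have a small union, however many of them there are.

\begin{lemma}\label{lem:union}
Let $G$ be $(r+1)$-saturated, with $V(G)$ partitioned into a set $T$ and independent sets $V_1,\dots,V_r$. Let $k\ge0$ be an integer, and let $S_i$ be the union of the sets $B(u)\setminus T$ over all $u\in V_i$ with $|B(u)|\le k$. Then
\[
|S_i|\le|T|\,k\binom{k+r-2}{r-2}.
\]
\end{lemma}

\begin{proof}
Choose a minimal set $U\subseteq\{u\in V_i:|B(u)|\le k\}$ such that the sets $B(u)$, $u\in U$, cover $S_i$. By minimality, for each $u\in U$ there is a vertex $v_u\in B(u)\setminus T$ that lies in no $B(w)$ with $w\in U\setminus\{u\}$. By saturation, there is an $(r-1)$-clique $Q_u$ in the common neighbourhood of $u$ and $v_u$.

Now $Q_u\cup\{v_u\}$ is an $r$-clique that avoids $V_i$. It must meet $T$, because only $r-1$ independent classes remain. It must also meet $B(w)$ for every $w\in U$, because otherwise it would form a $K_{r+1}$ with $w$. By the choice of $v_u$, it follows that $Q_u$ itself meets $T$ and meets $B(w)$ for every $w\in U\setminus\{u\}$. Of course, $Q_u$ is disjoint from $B(u)$.

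For $x\in T$, let $U_x=\{u\in U:x\in Q_u\}$. None of the sets $B(u)$ with $u\in U_x$ contains $x$. So the pairs $(Q_u\setminus\{x\},B(u))$, $u\in U_x$, satisfy the hypothesis of Lemma~\ref{lem:pairs} with $a=r-2$ and $b=k$. The sets $U_x$ cover $U$, and thus $|S_i|\le k|U|\le k|T|\binom{k+r-2}{r-2}$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $8r^2mn^{-1/r}<n$, as otherwise there is nothing to prove. Since $n\ge r^2\ge4$, we then have $8r^2m+r^3\le2n^{3/2}\le n^2$. So Lemma~\ref{lem:partition} provides a partition $T,V_1,\dots,V_r$.

Let $k\ge0$ be an integer. Delete $T$, the vertices $u\notin T$ with $|B(u)|>k$, and the sets $S_1,\dots,S_r$ of Lemma~\ref{lem:union}. If $u\in V_i$ survives, then all of $B(u)$ has been deleted, because $B(u)\subseteq T\cup S_i$. Hence the remaining graph is complete $r$-partite. At most $8m/(k+1)$ vertices have $|B(u)|>k$, so
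\begin{equation}\label{eq:master}
g_r(G)\le\frac{8m}{k+1}+\frac{4rm}{n}\left(1+rk\binom{k+r-2}{r-2}\right).
\end{equation}
As $\binom{k+r-2}{r-2}\le(k+1)^{r-2}$, the factor in large brackets is at most $r(k+1)^{r-1}$. Taking $k+1=\lfloor n^{1/r}\rfloor\ge n^{1/r}/2$ gives
\[
g_r(G)\le(16+4r^2)\,mn^{-1/r}\le8r^2mn^{-1/r}.\qedhere
\]
\end{proof}

If non-empty classes are wanted, note that the vertex $x_i$ from the proof of Lemma~\ref{lem:partition} lies in $V_i$ and is joined to every other class $V_j$, so it never needs to be deleted.

\section{Constructions}\label{sec:constr}

\subsection{A product construction}

The graphs below are a variant of those in \cite[Section~3]{pss}. We define them directly instead of by recursion.

\begin{prop}\label{prop:constr}
Let $r\ge2$ and $n,s,t\ge1$ be integers with $\lfloor(n-t)/r\rfloor\ge2ts^{r-1}$. Then some $(r+1)$-saturated graph $G$ on $n$ vertices satisfies
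\[
e(G)\ge t_r(n)-\frac{r-1}{r}tn-2rts^r\qquad\text{and}\qquad g_r(G)\ge ts^{r-1}.
\]
\end{prop}

\begin{proof}
Start with $T_r(n-t)$, with classes $V_1,\dots,V_r$. A \emph{block} consists of $s$-sets $C_j\subseteq V_j$ for $3\le j\le r$, together with $s$-sets $A_Q\subseteq V_1$ and $A'_Q\subseteq V_2$ for each of the $s^{r-2}$ transversals $Q$ of $C_3,\dots,C_r$. All these sets are disjoint. (If $r=2$, the only transversal is the empty set.) Choose $t$ disjoint blocks. At least $ts^{r-1}$ vertices of each class lie in no block; call them \emph{spare}.

In each block, and for each $Q$, delete the edges between $A_Q$ and $A'_Q$, and the edges between $A_Q\cup A'_Q$ and $(C_3\cup\dots\cup C_r)\setminus Q$. Then, for each block, add a new vertex joined to exactly the vertices of that block.

The resulting graph is $K_{r+1}$-free. Indeed, a $K_{r+1}$ would consist of a new vertex and, within its block, one vertex from each class. Those in $V_3,\dots,V_r$ form a transversal $Q$, so those in $V_1$ and $V_2$ lie in $A_Q$ and $A'_Q$, and are not adjacent. Add edges to obtain an $(r+1)$-saturated graph $G$.

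Each block loses at most $2s^{r-1}\cdot rs$ edges. Also $t_r(n-t)\ge t_r(n)-\frac{r-1}{r}tn$, as one sees by deleting a vertex of minimum degree $t$ times. This gives the bound on $e(G)$.

Consider $u\in A_Q$ and $v\in A'_Q$ in the block of a new vertex $x$, and a spare vertex $y\in V_1$. The pair $uv$ is a non-edge of $G$, since $u$ and $v$ are both joined to the $(r-1)$-clique $Q\cup\{x\}$. So is $uy$, since $u$ and $y$ are both joined to the spare vertices of $V_2,\dots,V_r$. But $vy$ is an edge, so no complete $r$-partite subgraph contains all of $u,v,y$. There are $ts^{r-1}$ disjoint triples of this kind.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:sharp}}

Below, $o(1)$ tends to $0$ as $n\to\infty$ with $r$ and $\varepsilon$ fixed, uniformly in $m$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For the upper bound we may assume that $\frac{150}{r}mn^{-1/r}<n$. Then Lemma~\ref{lem:partition} applies for large $n$, and so \eqref{eq:master} holds. Take $k=\lfloor rn^{1/r}/12\rfloor$. The first term of \eqref{eq:master} is at most $\frac{96}{r}mn^{-1/r}$. The second is $(1+o(1))mn^{-1/r}$ times
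\[
\frac{4r^2}{(r-2)!}\Big(\frac r{12}\Big)^{r-1}\le\frac{48}{r}\,r^4\Big(\frac e{12}\Big)^r\le\frac{48}{r},
\]
where we used $r!\ge(r/e)^r$ and $r^{4/r}\le3^{4/3}<12/e$. As $96+48<150$, the upper bound follows.

For the lower bound, put $\lambda=\frac{r-1}{r}+\varepsilon$, so that $\frac12\le\lambda\le\frac{26}{25}$, and set
\[
s=\big\lfloor(\varepsilon n/2r)^{1/r}\big\rfloor,\qquad t=\lfloor m/(\lambda n)\rfloor.
\]
Then $1\le t\le2n^{1/r}$. Since $(2r)^{1/r}\le2$, we have $s^{r-1}\le\sqrt\varepsilon\,n^{1-1/r}/r$, and hence $2ts^{r-1}\le4n/(5r)$. So Proposition~\ref{prop:constr} applies for large $n$. The graph $G$ that it provides has $e(G)\ge t_r(n)-\lambda tn\ge t_r(n)-m$ and
\[
g_r(G)\ge ts^{r-1}\ge\frac{m}{2\lambda n}\cdot(1-o(1))\frac{\varepsilon}{2r}\,n^{1-1/r}\ge\frac{\varepsilon}{5r}\,mn^{-1/r}.\qedhere
\]
\end{proof}

\section{Final Remarks and Open Problems}\label{sec:final}

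Inequality \eqref{eq:master} shows where the exponent comes from. Deleting the vertices with more than $k$ missing edges costs $O(m/k)$. After that, each of the $O_r(m/n)$ vertices of $T$ accounts for $O_r(k^{r-1})$ further deletions. The two costs balance when $k^r$ is about $n$.

Theorem~\ref{thm:sharp} determines $g_r(n,m)$ up to an absolute constant factor when $2n\le m\le n^{\frac{r+1}{r}}$ and $n$ is large. We have not tried to optimize the constants, and the argument does not settle the following question, for which an answer is conjectured in \cite{pss}.

\begin{problem}[\cite{pss}]
For fixed $r$, find $g_r(n,m)$ asymptotically when $m/n\to\infty$ and $m=o(n^{\frac{r+1}{r}})$.
\end{problem}

The range $n/r\le m\le\frac{r-1}{r}n$, and the range beyond the threshold $n^{\frac{r+1}{r}}$, are also discussed in \cite{pss}; we have not pursued them here.

\end{document}
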